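\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sM}{\mathcal M}
\newcommand{\sT}{\mathcal T}
\newcommand{\hC}{\widehat C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\title{Pfaffian Thomae formulae and spinorial co-ordinates\\ on the moduli space of curves}
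\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we write down algebraically the square roots of the even theta-constants of an arbitrary curve $C$ of genus $g\ge2$, up to one common factor and with all their signs. We then show that, for $g\ge3$, these square roots are homogeneous co-ordinates on a moduli space of curves.

Shepherd-Barron \cite[\S8]{SB} extended Thomae's formulae to all curves. For even $N$ he expresses by determinants the $2N^2$th powers of the ratios of the theta-constants with characteristics in $\frac1N\Z^{2g}$, and a finite search then yields the $N$th powers. For $N=2$ there is a closed formula for the fourth powers, due to Weber in genus $3$ (see \cite{NR}) and to \c{C}elik \cite{Ce} for non-hyperelliptic curves in general. For abelian covers of the line see \cite{KZ}. On the other hand, Tsuyumine \cite{Ts} found that an even theta-constant becomes a square on the moduli space of curves, and in \cite[\S9]{SB} the square root is identified locally with a pure spinor. That description is up to a unit, so it does not compare the roots that belong to different characteristics.

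We lower the exponent $2N^2$ as far as it can go. For every even $N$, Theorem \ref{det} gives the ratios themselves as determinants. For $N=2$ our main result, Theorem \ref{main}, gives their square roots. The characteristics are indexed by subsets $S$ of $\{1,\dots,2g\}$, and the formula is
$$\sqrt{\vartheta_S}\Big/\sqrt{\vartheta_\emptyset}\;=\;\Pf(M_S)\prod_{j\in S}r_j\prod_{i<j\text{ in }S}r_{ij}.$$
Here $M_S$ is an explicit skew matrix built from Szeg\H{o} kernels, and $r_j,r_{ij}$ are explicit radicals that do not depend on $S$. No root of unity is left to be searched for. However the radicals are chosen, there is a marking of $C$ for which the formula holds for all $S$ at once, and every marking with the prescribed level $2$ structure occurs. No generality is required of $C$. For $g\ge3$ both exponents, $1$ and $\frac12$, are optimal, because no further roots exist on Teichm\"uller space (Proposition \ref{optimal}).

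The square roots carry more information than the theta-constants. The latter embed $\sA_{g,(4,8)}$ in projective space, but they do not embed the corresponding moduli space of curves, since the Torelli morphism has degree $2$ and ramifies along the hyperelliptic locus. Theorem \ref{embedding} says that \emph{for $g\ge3$ the square roots embed the maximal abelian \'etale cover of the stack of curves with level $2$ structure in $\PP^{2^{g-1}(2^g+1)-1}$}. So the Pfaffians are a formula for a projective embedding of a fine moduli space of curves.

The formulae and the embedding remain valid in characteristics prime to $N$; see Section \ref{charp}. As in \cite{SB}, we do not treat the transcendental factor that is common to all the theta-constants.

Theorem \ref{det} is a fairly direct consequence of Fay's determinantal identity \cite{F1}. The principle that arbitrary choices of roots should give a valid theta-null point is taken from work on isogenies by Lubicz, Cosset and Robert \cite{LR,CR}. Pfaffian identities for Prym theta functions are also due to Fay \cite{F2}, and the matrices of Lemma \ref{onerotation} are of that kind. The relation between theta multipliers and Rochlin invariants is due to Lee, Miller and Weintraub \cite{LMW}. Sato \cite{Sa}, extending Johnson's work \cite{J} on the Torelli group, used Rochlin invariants to find the abelianization of the level $2$ mapping class group. We use his theorem only to recognize our cover as the maximal abelian one.

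The method is as follows. The pair of theta characteristics $(\kappa,\kappa\otimes\eta_j)$ can be twisted by a $2$-torsion point $\eta_i$ by means of a rotation matrix whose entries are algebraic functions. The effect on the theta-constants is multiplication by the determinant of a skew matrix. A chain of such rotations leads from a sum of non-effective theta characteristics to a sum that contains any given one, and the whole chain is governed by the single matrix $M_S$. A different choice of radicals multiplies the Pfaffians by a function of $S$ that we call a cubic phase. The squares of Dehn twists produce exactly the same functions, and this is why every choice is legitimate.

\section{Level structures and phases}

Throughout, $N$ is even. Until Section \ref{charp} the ground field is $\C$.

\subsection{Theta-constants}

Let $\theta(z)=\theta(z,\tau)$ be Riemann's theta function. For $v=(a,b)\in\R^{2g}$ put $z_v=\tau a+b$ and
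$$(T_vF)(z)=\exp\big(\pi\ii\,a\cdot(z_v+2z)\big)\,F(z+z_v).$$
With $[v,v']=a'\cdot b-a\cdot b'$ we have
$$T_vT_{v'}=\exp(\pi\ii[v,v'])\,T_{v+v'},\qquad T_v\theta=\exp(-\pi\ii\,a\cdot b)\,\theta[a,b].$$
If $v$ is integral then $T_v\theta=(-1)^{a\cdot b}\theta$.

Fix vectors $v_i=(a_i,b_i)\in\frac1N\Z^{2g}$, $1\le i\le2g$, that form a basis modulo $\Z^{2g}$. For $n\in\{0,\dots,N-1\}^{2g}$ put
$$\theta_n=T_{v_1}^{n_1}\cdots T_{v_{2g}}^{n_{2g}}\theta,\qquad \vartheta_n=\theta_n(0).$$
Explicitly, if $(a,b)=\sum n_iv_i$, then
$$\vartheta_n=\exp\Big(\pi\ii\sum_{i<j}n_in_j[v_i,v_j]-\pi\ii\,a\cdot b\Big)\,\theta[a,b](0,\tau).$$
For the standard basis, with the vectors $(0,b)$ listed first, the exponential factor is $1$.

Let $\Psi_N$ be the group of functions $n\mapsto\prod_{i\le j}\zeta_{ij}^{n_in_j}$, where $\zeta_{ii}^{2N}=1$ and $\zeta_{ij}^N=1$ for $i<j$. The next lemma is a form of the classical transformation law.

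\begin{lemma}\label{transvection}
For each $\psi\in\Psi_N$ there is an element of the congruence subgroup $\Gamma(N)$ that takes the projective point $(\vartheta_n)$ to $(\psi(n)\vartheta_n)$.
\end{lemma}

\begin{proof}
By continuity we can suppose that $\theta(0)\ne0$. Let $H$ be the Hermitian form of the polarization. Then $(T_v\theta)(0)/\theta(0)$ is $\exp(-\frac\pi2H(z_v,z_v))$ times the value at $z_v$ of the canonical theta function of the divisor $\theta=0$, normalized to be $1$ at the origin. So it depends only on that divisor and on the real homology class given by $v$. Since $\Gamma(N)$ preserves the divisor, it acts on these numbers through its linear action on $v$.

For $c\in\Z^{2g}$ consider the transvection $v\mapsto v+\ell c$, where $\ell=N[v,c]$. If $v=\sum n_iv_i$, then $\ell$ is an integral linear form in $n$, and every linear form modulo $N$ arises from some $c$. We have $T_{v+\ell c}\theta=\zeta^{\ell^2}T_v\theta$, where $\zeta=\pm\exp(-\pi\ii/N)$ and the sign depends only on $c$. As $N$ is even, $\zeta$ is a primitive $2N$th root of unity and $\zeta^{\ell^2}$ depends only on $\ell$ modulo $N$. The cases $\ell=n_i$ and $\ell=n_i+n_j$ generate $\Psi_N$.
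\end{proof}

\subsection{Cubic phases}

The half-integer characteristics form an affine space over $\F_2$. Their parity is a quadratic function $Q$, equal to $\sum_1^gx_ky_k$ in suitable co-ordinates. For an affine function $\ell$ let $|\ell|$ be its lift to $\{0,1\}\subset\Z$, and put $\zeta_8=\exp(\pi\ii/4)$.

\begin{definition}
The group $\Phi$ of \emph{cubic phases} is the group of functions on this affine space, modulo constant factors, that is generated by the functions $\zeta_8^{|\ell|}$. Its image under restriction to the even characteristics, again modulo constants, is $\Phi^+$. The group of squares of elements of $\Phi$ is $\Phi^2$.
\end{definition}

These are the exponentials of the non-classical cubic polynomials of \cite{TZ}. Given affine co-ordinates $n_i\in\{0,1\}$, we normalize a phase to be $1$ at the origin and write $n_T=\prod_{i\in T}n_i$.

\begin{lemma}\label{phases}
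(1) The elements of $\Phi$ are the functions $\prod_{1\le|T|\le3}\zeta_T^{n_T}$, where $\zeta_T$ is an $8$th, $4$th or square root of unity according as $|T|=1$, $2$ or $3$. So $\Phi^2=\Psi_2$, and the elements with square $1$ are the functions $(-1)^P$ with $P$ a polynomial of degree at most $3$.

(2) An element of $\Phi^2$ that is constant on $\{Q=0\}$ is $1$ or $(-1)^Q$.

(3) A polynomial function of degree at most $3$ that vanishes on $\{Q=0\}$ is of the form $Q\ell$ with $\ell$ affine.
\end{lemma}

\begin{proof}
(1) We have $|\ell+1|=1-|\ell|$ and
$$\Big|\sum_{i\in U}n_i\Big|=\sum_{\emptyset\ne T\subset U}(-2)^{|T|-1}n_T.$$
So the generators have the stated form, and induction on $|U|$ shows that every such function lies in $\Phi$. The $\zeta_T$ are determined by the function, which gives the remaining assertions.

(2) Use the co-ordinates $x_k,y_k$. Evaluation at the basis vectors, and at the even sums of two of them, leaves only a function $\prod\zeta_k^{x_ky_k}$ with $\zeta_k=\pm1$. Evaluation at the point whose non-zero co-ordinates are $x_k,y_k,x_l,y_l$ gives $\zeta_k=\zeta_l$.

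(3) (Compare \cite{J}.) Write $Q=xy+Q'(z)$. After subtracting an affine multiple of $Q$, the polynomial is $P_0(z)+xP_1(z)+yP_2(z)$, with $P_1,P_2$ of degree at most $2$. Both vanish where $Q'$ does, so each is $0$ or $Q'$, by (2). Since $(x+1)Q=(x+1)Q'$, and similarly for $y$, we can assume that $P_1=P_2=0$. Then $P_0$ vanishes identically.
\end{proof}

\subsection{Vanishing theta-constants}

Take $N=2$.

\begin{theorem}[Igusa {\cite[Ch.~V]{I}}]\label{igusa}
The even theta-constants define a locally closed embedding of $\sA_{g,(4,8)}=\mathfrak H_g/\Gamma(4,8)$ in projective space.
\end{theorem}

\begin{lemma}\label{indec}
Let $A$ be an indecomposable principally polarized abelian variety. If $\psi\in\Phi^2$ is constant on the set of characteristics whose theta-constants do not vanish at $A$, then $\psi$ is $1$ or $(-1)^Q$. In particular, that set lies in no affine hyperplane.
\end{lemma}

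\begin{proof}
By Lemma \ref{transvection}, $\psi$ is induced by some $\gamma\in\Gamma(2)$. By Theorem \ref{igusa}, $\gamma$ is congruent modulo $\Gamma(4,8)$ to an automorphism $\alpha$ of $A$. This has finite order and is trivial on $A[2]$, so $\alpha^2=1$ and $(1+\alpha)/2$ is a symmetric idempotent endomorphism. As $A$ is indecomposable, $\alpha=\pm1$. So $\gamma$ acts trivially on $\mathfrak H_g/\Gamma(4,8)$, and $\psi$ is constant on all the even characteristics. Now use Lemma \ref{phases}(2). For the last assertion take $\psi=(-1)^\ell$.
\end{proof}

\section{Roots of theta-constants on Teichm\"uller space}

Let $\sT$ be the Teichm\"uller space of genus $g\ge2$ and $\Mod_g[N]$ the level $N$ mapping class group. We fix a symplectic homology basis on the reference surface. A marked curve $t\in\sT$ then has a period matrix and a distinguished even theta characteristic $\kappa$, that of Riemann's theorem. A vector $v\in\Q^{2g}$ gives a flat line bundle $\xi$ of finite order, and $\theta[v](0)$ vanishes exactly when $h^0(\kappa\otimes\xi)>0$.

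For $\sigma\in H^0(\kappa\otimes\xi)$ and $\tilde\sigma\in H^0(\kappa\otimes\xi^{-1})$ there is a quadratic differential
$$W(\sigma,\tilde\sigma)=\tilde\sigma\,d\sigma-\sigma\,d\tilde\sigma.$$
For theta characteristics the next lemma, and the multiplicity that it yields, are well known \cite{Na,Te}.

\begin{lemma}\label{variation}
Suppose that $h^0(\kappa\otimes\xi)=h$ at $t$. Near $t$ the function $\theta[v](0)$ is a unit times the determinant of a holomorphic $h\times h$ matrix whose corank is everywhere $h^0(\kappa\otimes\xi)$. The differentials of its entries at $t$ are, up to a non-zero constant, the $W(\sigma_k,\tilde\sigma_l)$, where $\sigma_k$ and $\tilde\sigma_l$ run over bases.
\end{lemma}

\begin{proof}
Take a minimal two-term complex that computes the cohomology of $\kappa\otimes\xi$ near $t$. Its determinant is the pull-back of the equation of the theta divisor, and its derivative is the obstruction to extending sections to first order. Represent a tangent vector by a \v{C}ech cocycle of vector fields $\mu\,\partial_z$. The obstruction to extending $\sigma$ is the class of the Lie derivative $\mu\sigma'+\frac12\mu'\sigma$. Its product with $\tilde\sigma$ is $\frac12\mu W(\sigma,\tilde\sigma)+\frac12d(\mu\sigma\tilde\sigma)$, and the second term has no residues.
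\end{proof}

\begin{proposition}\label{optimal}
Suppose that $v\in\Q^{2g}$ is not an odd half-integer characteristic. Then $\theta[v](0)$ is not identically zero on $\sT$. Every component of its divisor has multiplicity $2$ if $2v\in\Z^{2g}$, and multiplicity $1$ otherwise. If $g\ge3$ the divisor is not empty, so that $\theta[v](0)$ has an $r$th root on $\sT$ with $r>1$ if and only if $r=2$ and $2v\in\Z^{2g}$.
\end{proposition}

\begin{proof}
For non-zero sections, $W(\sigma,\tilde\sigma)=0$ exactly when $\sigma/\tilde\sigma$ is a flat section of $\xi^2$. If $2v\notin\Z^{2g}$, then $W(\sigma,\cdot)$ is therefore injective, and the locus $h^0=h$ has codimension at least $h$. So $h=0$ at a general point of $\sT$. At a general point of the divisor $h=1$ and the zero is simple.

If $2v\in\Z^{2g}$, then $W$ is alternating, the codimension is at least $h-1$, and $h$ is even. So $h=0$ at a general point of $\sT$. At a general point of the divisor $h=2$, and the determinant begins with a non-zero multiple of $W(\sigma_1,\sigma_2)^2$. Since $\sT$ is simply connected, there is a holomorphic square root.

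Suppose that there is no zero. Then a power of the product of the conjugates of $\theta[v](0)$ trivializes a positive power of the Hodge line bundle on $\sM_g$. For $g\ge3$ this is impossible, because $\sM_g$ contains complete curves, on which that bundle has positive degree.
\end{proof}

The same bound shows that an odd theta characteristic has $h^0=1$ outside a subset of codimension at least $2$.

For each even characteristic $m$ choose a holomorphic square root $s_m$ of $\vartheta_m$ on $\sT$. The functions $(s_m/s_{m'})^8$ are invariant under $\Mod_g[2]$. So each $\phi\in\Mod_g[2]$ multiplies the projective point $s=(s_m)$ by a function $\chi_\phi(m)$ that is independent of $t$. Taken modulo constants, $\chi_\phi$ does not depend on the choice of the $s_m$, and $\phi\mapsto\chi_\phi$ is a homomorphism.

\begin{lemma}\label{dehn}
The image of this homomorphism contains $\Phi^+$.
\end{lemma}

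\begin{proof}
Let $c$ be a non-separating simple closed curve. A change of homology basis relabels the characteristics by an affine map and multiplies the ratios of the theta-constants by constants. So we can assume that $c$ is the first $A$-cycle.

Pinch $c$ in a family over a disc with parameter $q$, whose central fibre is a general curve of genus $g-1$ with two general points identified. Then $2\pi\ii\tau_{11}-\log q$ and the other periods are holomorphic at $q=0$ \cite[Ch.~III]{F1}. Let $\tau'$ be the period matrix of the normalization and $z'$ the Abel--Jacobi image of the difference of the two points. Write $m=(a,b)$ with first entries $a^1,b^1\in\{0,\frac12\}$, and let $m'$ be the rest of $m$.

The theta series shows that $\vartheta_m$ is $q^{a^1/4}$ times a holomorphic function of $q^{1/2}$. The value of this function at $0$ is a non-zero multiple of $\theta[m'](0,\tau')$ if $a^1=0$, and of $\theta[m'](z'/2,\tau')$ if $a^1=\frac12$. In the first case $m'$ is even, so the value is not zero. In the second case it is not zero either, as we see by taking the two points close together: on a general curve $\theta[m']$ has a non-zero value or a non-zero gradient at the origin.

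So two turns around $q=0$, which give the square of the Dehn twist in $c$, multiply $s_m$ by $\zeta_8^{2a^1}$. Here $2a^1=|\ell(m)|$, where $\ell$ is affine and its linear part is the pairing with $c$. All non-zero linear parts occur as $c$ varies, so we obtain generators of $\Phi^+$.
\end{proof}

\section{Determinantal formulae for theta-constants}

Let $C$ be a curve with Jacobian $J$. A \emph{frame} of level $N$ on $C$ consists of a non-effective theta characteristic $\kappa$ and a basis $\eta_1,\dots,\eta_{2g}$ of $J[N]$. A marking of $C$ is \emph{adapted} to the frame if its distinguished theta characteristic is $\kappa$ and each $\eta_i$ is the class of $z_i=\tau a_i+b_i$. For any frame we can choose the $v_i$ so that adapted markings exist, and we always assume this done. The adapted markings then form one orbit of $\Mod_g[N]$.

Fix an isomorphism $\kappa^2\cong\omega_C$. The \emph{Szeg\H{o} kernel} $K(x,y)$ is the unique section of $\kappa\boxtimes\kappa$ that is regular off the diagonal and has polar part
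$$\sqrt{dt(x)}\sqrt{dt(y)}\big/(t(x)-t(y))$$
along it. It is skew, and it can be found from the equations of $C$ by linear algebra.

Represent each $\eta_i$ by a divisor $D_i=\sum_{k\in I_i}(p_k-q_k)$, where the $I_i$ are disjoint sets of size $4g$ and all the points are distinct. Let $h_i$ be a function with divisor $ND_i$. For $k\in I_i$ choose local parameters with $t_{p_k}^N=h_i$ and $t_{q_k}^N=1/h_i$, and trivialize $\kappa$ near these points by square roots of their differentials. Expand
$$K(x,y)=\sum_{\mu,\nu\ge0}K_{k\mu,\,l\nu}\;t_{p_k}(x)^\mu\,\big(-t_{q_l}(y)\big)^\nu\qquad\text{near }(p_k,q_l).$$
Define $\Delta(n)=\det(K_{k\mu,\,l\nu})$, where both rows and columns are indexed by the pairs $(k,\mu)$ with $k\in I_i$ and $0\le\mu<n_i$ for some $i$.

\begin{theorem}\label{det}
Choose any numbers $\rho_{ij}$, $i\le j$, such that
\begin{equation}\label{rho}
\rho_{ii}^{2N}=1,\qquad \rho_{ij}^N=\prod_{k\in I_i}h_j(q_k)/h_j(p_k)\quad(i<j).
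\end{equation}
Then there is an adapted marking such that, for all $n$,
$$\vartheta_n/\vartheta_0=\Delta(n)\prod_{i\le j}\rho_{ij}^{n_in_j}.$$
Conversely, for each adapted marking this holds with some solution of \eqref{rho}.
\end{theorem}

\begin{proof}
The solutions of \eqref{rho} form a torsor under $\Psi_N$. So by Lemma \ref{transvection} it is enough to prove the converse.

Given a marking, lift the points to the universal cover of $C$ in such a way that the Abel--Jacobi image of $D_i$ is exactly $z_i$. Write $K(x,y)=\theta(x-y)/(\theta(0)E(x,y))$, where $E$ is the prime form. Fay's identity \cite[Cor.~2.19]{F1} is
$$\det\big(K(x_k,y_l)\big)=\frac{\theta(\sum x_k-\sum y_k)}{\theta(0)}\cdot\frac{\prod_{k<l}E(x_k,x_l)E(y_l,y_k)}{\prod_{k,l}E(x_k,y_l)}.$$
For each $k\in I_i$ let $n_i$ of the $x$'s tend to $p_k$ and the corresponding $y$'s tend to $q_k$. Divide by the Vandermonde determinants in $t_{p_k}$ and in $-t_{q_k}$. In the limit,
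$$\Delta(n)=\frac{\theta(\sum n_iz_i)}{\theta(0)}\prod_{i\le j}A_{ij}^{n_in_j},$$
where, with $E_{kl}=E(p_k,p_l)E(q_l,q_k)/\big(E(p_k,q_l)E(p_l,q_k)\big)$,
$$A_{ij}=\prod_{k\in I_i,\ l\in I_j}E_{kl}\quad(i<j),\qquad A_{ii}=\prod_{k\in I_i}E(p_k,q_k)^{-1}\prod_{k<l\text{ in }I_i}E_{kl}.$$
By the definition of the operators $T_v$,
$$\vartheta_n=\exp\Big(\pi\ii\sum_in_i^2\,a_i\cdot z_i+2\pi\ii\sum_{i<j}n_in_j\,a_j\cdot z_i\Big)\,\theta\Big(\sum n_iz_i\Big).$$
So the formula holds with $\rho_{ii}=\exp(\pi\ii\,a_i\cdot z_i)/A_{ii}$ and $\rho_{ij}=\exp(2\pi\ii\,a_j\cdot z_i)/A_{ij}$.

To check \eqref{rho}, let $\omega$ be the vector of normalized differentials and put
$$F_j(x)=c_j\exp\Big(-2\pi\ii\,a_j\cdot\int^x\omega\Big)\prod_{l\in I_j}\frac{E(x,p_l)}{E(x,q_l)}.$$
Its multipliers along the $A$-cycles and the $B$-cycles are the entries of $\exp(-2\pi\ii a_j)$ and $\exp(2\pi\ii b_j)$, which are $N$th roots of unity. So $F_j^N=h_j$ for a suitable constant $c_j$. For $i<j$, substitution gives $\prod_{k\in I_i}F_j(q_k)/F_j(p_k)=\rho_{ij}$. It also gives
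$$\prod_{k\in I_i}\frac{dF_i}{dt_{p_k}}(p_k)\,\frac{d(1/F_i)}{dt_{q_k}}(q_k)=\pm\rho_{ii}^{-2}.$$
Each factor on the left is an $N$th root of unity and $N$ is even, so $\rho_{ii}^{2N}=1$.
\end{proof}

\section{Rotations and skew matrices}

From now on $N=2$. We write tensor products of line bundles multiplicatively and denote the Weil pairing on $J[2]$ by $\epsilon$.

Let $\hC\to C$ be the connected \'etale cover with group $G=\operatorname{Hom}(J[2],\pm1)$. A function $F$ on $\hC$ has \emph{type} $\eta\in J[2]$ if $F(\gamma x)=\gamma(\eta)F(x)$ for all $\gamma\in G$. We identify $\eta$ with the sheaf of functions of type $\eta$. So a section of $\kappa\eta$ is a section of $\kappa$ on $\hC$ of type $\eta$. If $\kappa\eta$ is non-effective, its Szeg\H{o} kernel becomes a section of $\kappa\boxtimes\kappa$ on $\hC\times\hC$, of type $\eta$ in each variable.

\subsection{Isotropic modifications}\label{modifications}

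Let $V$ be a vector space with a non-degenerate symmetric form $\langle\ ,\ \rangle$ and an orthogonal basis $\{e\}$. Attach a type $\eta_e$ to each $e$ and put $B=\bigoplus\kappa\eta_e\cdot e$. Its sections are $V$-valued half-differentials on $\hC$.

Let $X\subset\hC$ be a finite set that maps injectively to $C$. At each $x\in X$ suppose given a local parameter $t_x$, a root $\sqrt{dt_x}$, which we use to trivialize $\kappa$, and a germ $u_x$ of a $V$-valued function such that $u_x(x)\ne0$ and $\langle u_x,u_x\rangle=0$ identically.

Let $B^+\supset B$ be the sheaf on $C$ of sections $\sigma$ that are allowed a polar part $c_xu_x/t_x$ at each $x$, where $c_x$ is a constant. For such a section $\langle u_x,\sigma\rangle$ is regular at $x$. Let $B'\subset B^+$ be the subsheaf where it vanishes at every $x$.

Suppose that $\xi\in J$ and $H^0(B\xi)=0$, and trivialize $\xi$ near $X$. The coefficients $c_x$ identify $H^0(B^+\xi)$ with $\C^X$. Then $\sigma\mapsto(\langle u_x,\sigma\rangle(x))_{x\in X}$ is a square matrix $M(\xi)$ whose kernel is $H^0(B'\xi)$. A change in the trivialization of $\xi$ conjugates it by a diagonal matrix. So $\det M(\xi)$ is a rational function on $J$, regular where $H^0(B\xi)=0$. The two inclusions $B\subset B^+\supset B'$ identify it with the ratio of the canonical sections of the inverse determinants of cohomology of $B'\xi$ and $B\xi$.

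\begin{lemma}\label{skew}
Suppose that $H^0(B)=0$, and let $\mathbf K$ be the diagonal matrix of the Szeg\H{o} kernels of the summands of $B$. When $\xi$ is trivial, $M(\xi)$ is the skew matrix with off-diagonal entries $\langle u_x(x),\mathbf K(x,y)u_y(y)\rangle$.
\end{lemma}

\begin{proof}
The section with $c_y=1$ and all other coefficients zero is $\mathbf K(\cdot,y)u_y(y)$. This gives the off-diagonal entries. The function $\langle u_x(p),\mathbf K(p,p')u_x(p')\rangle$ is regular near $(x,x)$, because $u_x$ is isotropic. It is skew, so it vanishes at $(x,x)$, and this value is the diagonal entry.
\end{proof}

\subsection{Rotations}

\begin{definition}
A \emph{rotation of type} $(\eta,\eta')$ is a rational function $w=\alpha+\beta$ on $\hC$, with simple zeroes and poles, where $\alpha$ has type $\eta$, $\beta$ has type $\eta\eta'$ and $\alpha^2-\beta^2=1$.
\end{definition}

Since $w^{-1}=\alpha-\beta$, each element of $G$ takes $w$ to $\pm w^{\pm1}$. So the zeroes and poles of $w$ make up the inverse image of a finite subset of $C$, which we call the \emph{support} of $w$.

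If $\eta'=1$, a rotation is just a rational section of $\eta$, and we require it to have $4g$ zeroes and $4g$ poles on $C$. If $\eta'\ne1$, we require the support to have $4g$ points when $\epsilon(\eta,\eta')=1$ and $4g+1$ points otherwise.

\begin{lemma}\label{exist}
The rotations of a given type, taken up to sign, form a non-empty smooth irreducible variety, which varies smoothly with $(C,\eta,\eta')$. The support of a general one avoids any given finite set.
\end{lemma}

\begin{proof}
If $\eta'=1$, choose first the polar divisor $D$ and then a section of $\eta(D)$.

Otherwise let $\pi:C'\to C$ be the double cover defined by $\eta'$, with involution $\iota$. A rotation is a rational section of $\pi^*\eta$ of norm $1$. Its divisor is $\iota D-D$, where $D$ is reduced, disjoint from $\iota D$, and of the prescribed degree $d$. Conversely, a section with such a divisor has constant norm, so it can be scaled to have norm $1$, uniquely up to sign.

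The kernel of $\Nm:\Pic^0C'\to J$ has two components. They are the images of $\Pic^dC'$ under $\iota-1$ for even and for odd $d$, and $\pi^*\eta$ lies in the first exactly when $\epsilon(\eta,\eta')=1$ \cite{MuTh,MuP}. So the possible classes of $D$ form a coset of $\ker(\iota-1)=\pi^*J$, which is connected. Each class is very ample, because $C'$ has genus $2g-1$ and $d\ge4g$. The effective divisors in these classes thus form a projective bundle over the coset. A general one is reduced and is disjoint from its conjugate and from any given finite set.
\end{proof}

Consider a plane with orthogonal basis $e,e'$, where $\langle e,e\rangle=1$ and $\langle e',e'\rangle=-1$. Put $f_\pm=(e\pm e')/\sqrt2$. These vectors are isotropic and $\langle f_+,f_-\rangle=1$. A rotation $w$ acts on the plane by the isometry
$$R=\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix},\qquad Rf_\pm=w^{\pm1}f_\pm.$$
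Choose an ordered set $X(w)\subset\hC$ with one point over each point of the support. For $x\in X(w)$ put
$$(t_x,f_x)=(1/w,\,f_+)\ \text{ at a pole},\qquad (t_x,f_x)=(w,\,f_-)\ \text{ at a zero},$$
and choose $\sqrt{dt_x}$. Apply \S\ref{modifications} to $B=\kappa\cdot e\oplus\kappa\eta'\cdot e'$ with $u_x=f_x$, and call the resulting determinant $d_w(\xi)$.

\begin{lemma}\label{onerotation}
(1) $d_w(\xi)\,d_w(\xi\eta)=1$.

(2) Take an adapted marking. Let $v,v'\in\frac12\Z^{2g}$ represent $\eta,\eta'$, and let $z$ represent $\xi$. Then
$$d_w(\xi)=c_w\,\frac{T_v\theta\cdot T_vT_{v'}\theta}{\theta\cdot T_{v'}\theta}(z),\qquad\text{where }c_w^2=\epsilon(\eta,\eta').$$
\end{lemma}

\begin{proof}
(1) Write sections as $\sigma_+f_++\sigma_-f_-$. The map
$$(\sigma_+,\sigma_-)\mapsto(w\sigma_-,\,w^{-1}\sigma_+)$$
is $R^{-1}$ followed by $e'\mapsto-e'$. It is an isomorphism from $B^+\xi$ to $B^+\xi\eta$. Because of the choice of $t_x$, it interchanges the polar coefficient $c_x$ and the value $\langle f_x,\sigma\rangle(x)$. So $M(\xi\eta)=M(\xi)^{-1}$.

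(2) At a pole of $w$ both $B'$ and $R(B\eta)$ are generated by $t_x^{-1}f_+$ and $t_xf_-$, and similarly at a zero. So $B'=R(B\eta)\cong B\eta$. It follows that $d_w$ has the same divisor as the displayed quotient $\varphi$ of theta functions, which is a function on $J$ because $2v$ is integral. Hence $d_w=c_w\varphi$ for a constant $c_w$. Now $T_v^2\theta=\pm\theta$ and $T_v^2T_{v'}=\epsilon(\eta,\eta')T_{v'}T_v^2$. So $\varphi(z)\varphi(z+z_v)=\epsilon(\eta,\eta')$, and (1) gives the value of $c_w^2$.
\end{proof}

\section{Pfaffian formulae for the spinorial square roots}

By Lemma \ref{indec}, every curve has a frame of level $2$ in which $\kappa\eta_1,\dots,\kappa\eta_{2g}$ are non-effective, as well as $\kappa$. Fix such a frame. The $v_i$ are then even characteristics. Let $K_0$ and $K_j$ be the Szeg\H{o} kernels of $\kappa$ and $\kappa\eta_j$.

We identify $n\in\{0,1\}^{2g}$ with a subset $S$ of $\{1,\dots,2g\}$, and write $\eta_S=\prod_{i\in S}\eta_i$, $\theta_S$ and $\vartheta_S$ accordingly. We call $S$ \emph{even} if $\kappa\eta_S$ is even, that is, if $\prod_{i<j\text{ in }S}\epsilon(\eta_i,\eta_j)=1$. The sets $S_{<j}$ and $S_{\le j}$ have the obvious meaning.

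The following choices are made once, independently of $S$.

\begin{itemize}
\item[(a)] For each $i<j$, a rotation $w_{ij}$ of type $(\eta_i,\eta_j)$ and a rotation $w'_{ij}$ of type $(\eta_i,1)$, all with disjoint supports.
\item[(b)] For each of these rotations, the ordered set $X(w)$ and the roots $\sqrt{dt_x}$.
\item[(c)] Numbers $r_j$ and $r_{ij}$, $i<j$, such that
$$r_j^8=\Delta(\{j\})^4,\qquad r_{ij}^4=\epsilon(\eta_i,\eta_j).$$
\end{itemize}

Here $\Delta(\{j\})=\det(K_0(p_k,q_l))_{k,l\in I_j}$ is as in Theorem \ref{det}. So $r_j^8=(\vartheta_{\{j\}}/\vartheta_\emptyset)^4$ for every adapted marking.

Given $S$, let $V$ have the orthogonal basis $\{e_j,e'_j\}_{j\in S}$, with $\langle e_j,e_j\rangle=1$ and $\langle e'_j,e'_j\rangle=-1$. Let $\mathbf K$ act as $K_0$ on $e_j$ and as $K_j$ on $e'_j$. Let $j^-$ denote the predecessor of $j$ in $S$. List the rotations with $i<j$ in $S$ as follows.

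\begin{itemize}
\item[] First come the $w_{ij}$, with $j$ increasing and, for fixed $j$, with $i$ increasing. The rotation $w_{ij}$ acts in the plane $(e_j,e'_j)$.
\item[] Then come the $w'_{ij}$, with $j$ increasing and, for fixed $j$, with $i$ decreasing. The rotation $w'_{ij}$ acts in the plane $(e_j,e'_{j^-})$.
\end{itemize}

Each rotation fixes the other basis vectors. Let $R_1,R_2,\dots$ be the resulting isometries of $V$, and $X_1,X_2,\dots$ the corresponding sets $X(w)$. For $x\in X_\nu$ take $f_x$ in the plane of $R_\nu$ and put
$$u_x=R_1R_2\cdots R_{\nu-1}f_x.$$
This is regular at $x$, since the supports are disjoint.

\begin{definition}
$M_S$ is the skew matrix, indexed by the ordered set $X_1\sqcup X_2\sqcup\cdots$, whose entries for $x\ne y$ are
$$(M_S)_{xy}=\big\langle u_x(x),\,\mathbf K(x,y)\,u_y(y)\big\rangle\big/\sqrt{dt_x}\sqrt{dt_y}.$$
Its size is even exactly when $S$ is even, and then we put
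$$P_S=\Pf(M_S)\prod_{j\in S}r_j\prod_{i<j\text{ in }S}r_{ij}.$$
The Pfaffian of the empty matrix is $1$.
\end{definition}

\begin{proposition}\label{square}
For each adapted marking there is $\psi\in\Phi^2$ such that $P_S^2=\psi(S)\,\vartheta_S/\vartheta_\emptyset$ for all even $S$.
\end{proposition}

\begin{proof}
Put $B_0=\bigoplus_{j\in S}(\kappa\cdot e_j\oplus\kappa\eta_j\cdot e'_j)$. If the $\nu$th rotation is $w_{ij}$ or $w'_{ij}$, let $B_\nu$ be obtained from $B_{\nu-1}$ by twisting the two summands in its plane by $\eta_i$. Then $R_\nu$ takes rational sections of $B_\nu$ to rational sections of $B_{\nu-1}$, and it is an isomorphism away from its support.

Let $M_S(\xi)$ be the matrix of \S\ref{modifications} for $B_0$ and the germs $u_x$. Since $H^0(B_0)=0$, it is regular at the origin of $J$, and by Lemma \ref{skew} its value there is $M_S$. By induction on $\nu$, the modification of $B_0$ along $X_1\cup\dots\cup X_\nu$ alone is $R_1\cdots R_\nu(B_\nu)$.

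Take $\xi$ general, so that $H^0(B_\nu\xi)=0$ for all $\nu$. Then all the leading principal blocks of $M_S(\xi)$ given by $X_1\cup\dots\cup X_\nu$ are invertible, and $\det M_S(\xi)$ is the product of the determinants of the successive Schur complements.

The $\nu$th Schur complement is computed as follows. Prescribe polar coefficients on $X_\nu$, adjust those on $X_1\cup\dots\cup X_{\nu-1}$ so that the vanishing conditions hold there, and evaluate on $X_\nu$. The adjusted section is the unique section of $R_1\cdots R_{\nu-1}(B_{\nu-1})\xi$ with the prescribed poles. So the isometry $R_1\cdots R_{\nu-1}$ identifies this complement with the matrix of the $\nu$th rotation alone, applied to $B_{\nu-1}\xi$.

Put $U=S_{<i}$. At the step $w_{ij}$ the two summands have types $\eta_U$ and $\eta_U\eta_j$. At the step $w'_{ij}$ both have type $\eta_U\eta_i$. Translating the quotient in Lemma \ref{onerotation} by $\eta_U$ amounts to applying the ordered product of the $T_{v_k}$, $k\in U$, to each of its four factors. Since all these $k$ precede $i$ and $j$, the two determinants are
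$$d_{w_{ij}}(\xi\eta_U)=c_{w_{ij}}\frac{\theta_{U\cup\{i\}}\,\theta_{U\cup\{i,j\}}}{\theta_U\,\theta_{U\cup\{j\}}},\qquad
d_{w'_{ij}}(\xi\eta_U\eta_i)=c_{w'_{ij}}^{-1}\frac{\theta_U^2}{\theta_{U\cup\{i\}}^2}.$$
For fixed $j$ the product over $i$ of these theta quotients telescopes to
$$\frac{\theta_{S_{<j}}\,\theta_{S_{\le j}}}{\theta\,\theta_{\{j\}}}\cdot\frac{\theta^2}{\theta_{S_{<j}}^2}=\frac{\theta_{S_{\le j}}}{\theta_{S_{<j}}}\cdot\frac{\theta}{\theta_{\{j\}}}.$$
The product over $j$ telescopes again, and we get
$$\det M_S(\xi)=\frac{\theta_S}{\theta}\prod_{j\in S}\frac{\theta}{\theta_{\{j\}}}\prod_{i<j\text{ in }S}\frac{c_{w_{ij}}}{c_{w'_{ij}}}.$$
Both sides are regular at the origin, so they agree there, even if some of the intermediate theta-constants vanish. Finally, $r_j^2\vartheta_\emptyset/\vartheta_{\{j\}}$ is a fourth root of unity and $r_{ij}^2c_{w_{ij}}/c_{w'_{ij}}=\pm1$. Neither depends on $S$, so Lemma \ref{phases}(1) completes the proof.
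\end{proof}

It remains to control the signs of the Pfaffians.

\begin{lemma}\label{choices}
Fix the rotations (a). As the choices (b) and (c) vary, the vector $(P_S)$ runs over exactly one orbit of $\Phi$. This orbit does not change if some $w_{ij}$ is replaced by $-w_{ij}$.
\end{lemma}

\begin{proof}
Changing (c) multiplies $P_S$ by an arbitrary phase involving only terms with $|T|\le2$. Reordering $X(w_{ij})$ or $X(w'_{ij})$, or changing the sign of one of its roots $\sqrt{dt_x}$, multiplies $P_S$ by $(\pm1)^{n_in_j}$.

Now replace a point $x$ of one of these two sets by $\gamma x$, where $\gamma\in G$. This matters only if $i,j\in S$; say that $x\in X_\nu$. Since $t_{\gamma x}\circ\gamma=\pm t_x$, the trivialization of $\kappa$ changes by a fourth root of unity that does not depend on $S$.

Let $\delta_\mu$ be the diagonal matrix of the values of $\gamma$ on the types of $B_\mu$. Then
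$$R_\mu(\gamma x)=\delta_{\mu-1}R_\mu(x)\delta_\mu\quad(\mu<\nu),\qquad \mathbf K(\gamma x,y)=\delta_0\mathbf K(x,y).$$
By the description of the types in the previous proof, $\delta_{\nu-1}f_{\gamma x}=\pm\gamma(\eta_U)f_x$, where $U=S_{<i}$ and the sign does not depend on $S$. So
$$u_{\gamma x}(\gamma x)=\pm\gamma(\eta_U)\,\delta_0u_x(x).$$
Thus one row of $M_S$ and the corresponding column are rescaled, and $P_S$ is multiplied by
$$\zeta^{n_in_j}\prod_{k<i}\gamma(\eta_k)^{n_kn_in_j},\qquad\zeta^4=1.$$
These functions lie in $\Phi$. Together with those coming from (c) they generate it.

Lastly, replace $w_{ij}$ by $-w_{ij}$, and suppose that $i,j\in S$. The roots $\sqrt{dt_x}$ on $X(w_{ij})$ change by fourth roots of unity. The corresponding isometry is multiplied by the map $\delta$ that is $-1$ on $e_j,e'_j$ and $+1$ on the other basis vectors. This map commutes with $\mathbf K$ and with the rotations in the first half of the list. Applying $\delta$ to all the new vectors $u_x$ does not change the matrix. After this is done they are the old vectors, except for a sign on $X(w_{kj})$ for $k\in S_{\le i}$. So the further factor is $\prod_{k\le i}(\pm1)^{n_kn_in_j}$, which lies in $\Phi$.
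\end{proof}

\begin{theorem}\label{main}
There is a system $(s_S)_{S\text{ even}}$ of holomorphic square roots of the $\vartheta_S$ on $\sT$, depending only on $v_1,\dots,v_{2g}$, with the following properties. Let $C$ be any curve of genus $g\ge2$, with a frame as above and with any rotations (a).

(1) For every choice of (b) and (c) there is an adapted marking $t$ of $C$ such that, for all even $S$,
$$\frac{s_S(t)}{s_\emptyset(t)}=\Pf(M_S)\prod_{j\in S}r_j\prod_{i<j\text{ in }S}r_{ij}.$$

(2) For every adapted marking $t$ this formula holds with some choice of (b) and (c).
\end{theorem}

\begin{proof}
Let $\sT^0\subset\sT$ be the connected open set where $\vartheta_\emptyset$ and all the $\vartheta_{\{j\}}$ are non-zero. Each of its points determines a frame to which it is adapted. Let $Z\to\sT^0$ parametrize the choices (a), with each $w_{ij}$ taken up to sign. By Lemma \ref{exist}, and because $w'_{ij}$ can be scaled continuously, $Z$ is a connected complex manifold that maps onto $\sT^0$. The signs of the $w_{ij}$ and the choices (b) and (c) form a finite covering space $\widetilde Z\to Z$, and the $P_S$ are holomorphic on it.

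Start with any system of square roots $s_S$. None of them vanishes identically on a component of $\widetilde Z$. So by Proposition \ref{square} we have, on each component,
$$P_S=\lambda(S)\,s_S/s_\emptyset,$$
where the $\lambda(S)$ are constants and $\lambda^2$ is the restriction of an element of $\Phi^2$. Every component maps onto $Z$. Apply Lemma \ref{choices} over a point where no $s_S$ vanishes. It shows that the class of $\lambda$ modulo $\Phi^+$ is the same for all the components.

On one component write $\lambda^2=\chi^2$ with $\chi\in\Phi$, and multiply each $s_S$ by the sign $\lambda(S)/\chi(S)$. For this new system, and at every point of $\widetilde Z$ over every $t\in\sT^0$, the vector $(P_S)$ lies in the $\Phi$-orbit of $(s_S(t)/s_\emptyset(t))$. Now (1) follows from Lemma \ref{dehn} and (2) from Lemma \ref{choices}.
\end{proof}

\begin{corollary}\label{image}
The image of the homomorphism $\phi\mapsto\chi_\phi$ on $\Mod_g[2]$ is exactly $\Phi^+$.
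\end{corollary}

\begin{proof}
Take a curve with no vanishing even theta-constant. By Theorem \ref{main}(2) and Lemma \ref{choices}, all its adapted markings give vectors in one orbit of $\Phi$. So the image lies in $\Phi^+$, and Lemma \ref{dehn} gives equality.
\end{proof}

\section{Spinorial co-ordinates on the moduli space of curves}\label{coordinates}

Let $\Gamma^\sharp$ be the kernel of $\Mod_g[2]\to\Phi^+$ and put $\sM_g^\sharp=[\sT/\Gamma^\sharp]$. This is a finite \'etale Galois cover, with group $\Phi^+$, of the stack $\sM_g[2]$ of curves with level $2$ structure. The square roots define a morphism
$$s:\sM_g^\sharp\to\PP^{2^{g-1}(2^g+1)-1},$$
and Theorem \ref{main} is a formula for it. In this section $g\ge3$.

The main difficulty in showing that $s$ is injective is that a phase might be non-trivial only at characteristics whose theta-constants vanish.

\begin{lemma}\label{stabilizer}
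Suppose that $\chi\in\Phi$ takes the value $1$ at every non-effective theta characteristic of $C$.

(1) If $C$ is not hyperelliptic, then $\chi=1$ at every even characteristic.

(2) If $C$ is hyperelliptic, then $\chi^2$ is $1$ or $(-1)^Q$. If $\chi^2=1$, then $\chi=1$ at every even characteristic.
\end{lemma}

\begin{proof}
(1) Let $m_0$ be non-effective, and let $m_0+\eta$ be another even characteristic. Let $\pi:C'\to C$ be the double cover defined by $\eta$. We use the following facts from \cite[\S\S6--7]{MuP}. The line bundles on $C'$ with norm $\omega_C$ and even $h^0$ form a torsor under the Prym variety, and those with $h^0>0$ form the support of a symmetric principal divisor $\Xi$. Since $C$ is not hyperelliptic, the Prym variety is the Jacobian of a smooth curve if $g\le4$, while $\dim\operatorname{Sing}\Xi\le g-5$ if $g\ge5$. In either case it is indecomposable.

The set $\{m: Q(m)=Q(m+\eta)\}$ is an affine hyperplane. The map $\pi^*$ identifies its quotient by $\eta$ with the space of the $2^{2g-2}$ characteristics of the Prym variety. The Prym theta-constant at $\pi^*m$ is non-zero exactly when $m$ and $m+\eta$ are both non-effective. Also $\pi^*m_0$ is an even Prym characteristic. Indeed, parity is constant in families, and on a general curve both $m_0$ and $m_0+\eta$ are non-effective.

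Put $\psi(m)=\chi(m)\chi(m+\eta)$. For a generator $\zeta_8^{|\ell|}$ this product is $\zeta_8^{2|\ell|}$ if $\ell$ is invariant under $\eta$, and is constant otherwise. So $\psi$ descends to an element of the group $\Phi^2$ of the Prym variety. It equals $1$ wherever the Prym theta-constant is non-zero. By Lemma \ref{indec} it equals $1$ at all the even Prym characteristics. So $\chi(m_0+\eta)=\psi(m_0)=1$.

(2) The first assertion is Lemma \ref{indec}. Suppose that $\chi=(-1)^P$, with $P$ of degree at most $3$. The theta characteristics are parametrized, in an affine way, by the subsets $U$ of the $2g+2$ branch points with $|U|\equiv g+1\pmod2$, modulo complements. In this parametrization $h^0=\frac12\big||U|-g-1\big|$ \cite{MuTh}. So we can regard $P$ as a polynomial of degree at most $3$ in the indicator function of $U$, which vanishes when $|U|=g+1$.

If $|U|\ge g+5$, choose $U_1\subset U$ with $|U_1|=7$. Then
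$$P(U)=\sum_{U_2\subset U_1,\ |U_2|=3}P\big((U\setminus U_1)\cup U_2\big).$$
This holds for each monomial, because a subset of $U_1$ of size $0,1,2$ or $3$ lies in $35,15,5$ or $1$ of the sets $U_2$. The sets on the right have size $|U|-4$. By induction $P(U)=0$ whenever $|U|=g+1+4k$ with $k\ge0$, and these sets give all the even characteristics.
\end{proof}

\begin{theorem}\label{embedding}
Suppose that $g\ge3$.

(1) $\sM_g^\sharp$ is a smooth variety and $s$ is a locally closed embedding.

(2) $\Gamma^\sharp$ is the commutator subgroup of $\Mod_g[2]$. That is, $\sM_g^\sharp$ is the maximal abelian \'etale cover of $\sM_g[2]$. Its degree is $2^d$, where $d=\binom{2g}3+2\binom{2g}2+4g-1$.
\end{theorem}

\begin{proof}
(1) We show first that $s$ is an immersion on $\sT$. By Theorem \ref{igusa}, a tangent vector killed by $ds$ is killed by the period map. So it annihilates the image of $\operatorname{Sym}^2H^0(\omega_C)$ in $H^0(\omega_C^2)$. If $C$ is not hyperelliptic, it is zero by Noether's theorem.

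Suppose that $C$ is $y^2=\prod_1^{2g+2}(x-x_k)$. The image is then the invariant part of $H^0(\omega_C^2)$. The anti-invariant part consists of the differentials $p(x)\,dx^2/y$ with $\deg p\le g-3$. For each set $U$ of $g-3$ branch points there is a theta characteristic $m$ whose sections have a basis $\sigma,x\sigma$, where $\sigma^2=\prod_{k\in U}(x-x_k)\,dx/y$. By Lemma \ref{variation}, $s_m$ vanishes at $C$ and $ds_m$ is a non-zero multiple of
$$W(x\sigma,\sigma)=\prod_{k\in U}(x-x_k)\,dx^2/y.$$
By Lagrange interpolation these span the anti-invariant part. So $s$ is an immersion here too.

It follows that an element of $\Gamma^\sharp$ with a fixed point acts trivially near that point. Since $g\ge3$, it is the identity. So $\sM_g^\sharp$ is a smooth variety, and a hyperelliptic involution $\iota$ has $\chi_\iota\ne1$ in $\Phi^+$.

Next suppose that $s(t)=s(t')$. By Theorem \ref{igusa} the two Jacobians are isomorphic, with their level $2$ structures. By Torelli's theorem $t'=\phi t$ for some $\phi\in\Mod_g[2]$. Then $\chi_\phi$ is constant on the non-effective theta characteristics of the curve $C$ at $t$. If $C$ is not hyperelliptic, Lemma \ref{stabilizer}(1) gives $\phi\in\Gamma^\sharp$. If $C$ is hyperelliptic, Lemma \ref{stabilizer}(2) shows that at most two elements of $\Phi^+$ are constant on that set. They are $1$ and $\chi_\iota$, so $\phi$ or $\phi\iota$ lies in $\Gamma^\sharp$. As $\iota t=t$, in every case $t$ and $t'$ have the same image in $\sM_g^\sharp$.

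Finally, let $Y$ be the inverse image, under the map that squares the co-ordinates, of the indecomposable locus in $\sA_{g,(4,8)}$. It is locally closed in projective space. The Torelli morphism is proper over the indecomposable locus, by stable reduction, so $\sM_g^\sharp\to Y$ is proper. It is also injective and unramified, so it is a closed embedding.

(2) We begin with the kernel of $\Phi\to\Phi^+$. Suppose that $\chi$ is $1$ on the even characteristics, so that $\chi^2$ is $1$ or $(-1)^Q$. By Lemma \ref{stabilizer}(2), a lift of $\chi_\iota$ to $\Phi$ has square $(-1)^Q$. If $\chi^2=(-1)^Q$, then the product of $\chi$ with this lift contradicts the same lemma. So $\chi^2=1$. By Lemma \ref{phases} the kernel consists of the functions $(-1)^{Q\ell}$ with $\ell$ affine. There are $2^{2g+1}$ of these, and this gives $|\Phi^+|=2^d$.

Let $\Mod_{g,1}[2]$ be the level $2$ mapping class group of a surface with one boundary component. Sato's theorem \cite{Sa} is that, for $g\ge3$, its abelianization is
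$$(\Z/8)^{2g}\oplus(\Z/4)^{\binom{2g}2}\oplus(\Z/2)^{\binom{2g}3}.$$
This has the same order as $\Phi$.

The group $\Mod_{g,1}[2]$ acts on the universal cover $\sT'$ of the space of marked curves with a point and a non-zero tangent vector there. For odd $m$, evaluate the differential $\sum_k\partial_k\theta[m](0)\,\omega_k$ on the tangent vector. When $h^0(m)=1$ this differential is the square of a non-zero section of $m$, and this is so outside codimension $2$. So the resulting function on $\sT'$ has an even divisor, and has a holomorphic square root $s_m$. The functions $(s_m/s_{m'})^8$ are invariant under $\Mod_{g,1}[2]$ for all $m,m'$, by the transformation law. So for $\phi$ in this group $\chi_\phi$ extends to a function on all the characteristics.

The computation of Lemma \ref{dehn} applies to odd $m$ as well, if the marked point is kept general. If $a^1=0$, the leading coefficient is the differential attached to the odd characteristic $m'$. If $a^1=\frac12$, it is a differential whose residue at the node is a non-zero multiple of $\theta[m'](z'/2,\tau')$. In both cases it is not zero. So the image of the extended homomorphism contains $\Phi$. By Sato's theorem it identifies the abelianization of $\Mod_{g,1}[2]$ with $\Phi$.

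The kernel of the surjection $\Mod_{g,1}[2]\to\Mod_g[2]$ is the fundamental group of the unit tangent bundle $UC$. A loop in $UC$ fixes $s_m$ for even $m$. For odd $m$ it multiplies $s_m$ by the monodromy of the double cover of $UC$ defined by $m$. These double covers form the affine hyperplane in $H^1(UC,\F_2)$ of classes that are non-zero on the fibre. So the loops give exactly the functions $(-1)^{Q\ell}$ with $\ell$ affine. Hence the abelianization of $\Mod_g[2]$ is the quotient of $\Phi$ by these functions, which is $\Phi^+$.
\end{proof}

\section{Formulae in positive characteristic}\label{charp}

Let $k$ be an algebraically closed field whose characteristic $p$ does not divide the even integer $N$. The constructions of $\Delta(n)$ and $P_S$ make sense over $k$. There is no loss in supposing $k$ countable, and we embed its ring $\Lambda$ of Witt vectors in $\C$.

We use two facts from the algebraic theory of theta functions. First, $\sA_{g,(N^2,2N^2)}$ is defined over $\Lambda$, it is finite and \'etale over the stack of level $N$, and $(\vartheta_n)$ extends to a morphism from it to projective space over $\Lambda$ \cite{MuEq}. The values of this morphism are the \emph{theta-null points}. Second, for $N=2$ it is a locally closed embedding, so that Theorem \ref{igusa} holds over $k$. Mumford \cite{MuEq} proved such embeddings for levels divisible by $8$, and Kempf \cite{Ke} extended this to levels divisible by $4$.

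\begin{theorem}
(1) For any curve over $k$ and any solution of \eqref{rho}, the vector $\big(\Delta(n)\prod\rho_{ij}^{n_in_j}\big)$ is the theta-null point of the Jacobian for some level $(N^2,2N^2)$ structure.

(2) The cover $\sM_g^\sharp\to\sM_g[2]$ extends to a finite \'etale cover over $\Lambda$, and $s$ extends with it. For any curve $C$ over $k$ and any choices (a), (b) and (c), the vector $(P_S)$ is the image under $s$ of a point of $\sM_g^\sharp(k)$ over $C$.

(3) If $g\ge3$, then $s$ is a locally closed embedding of $\sM_g^\sharp\otimes k$.
\end{theorem}

\begin{proof}
(1) The curve and its frame lift to $\Lambda$. So do the $D_i$, since their positive parts are non-special, and then so do the $h_i$. All the roots lift, since $p\nmid N$. Thus the vector lifts to one with entries in $\Lambda$ and first entry $1$. By Theorem \ref{det} the lift is a theta-null point of the generic fibre. The level structure concerned is defined over $\Lambda$, because $\Lambda$ is strictly Henselian. Now specialize.

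(2) The stack $\sM_g[2]$ is smooth over $\Lambda$, with geometrically irreducible fibres. No even theta-constant vanishes identically on the special fibre, since they are conjugate and do not all vanish. So by Proposition \ref{optimal} the rational function $(\vartheta_S/\vartheta_\emptyset)^4$ has divisor $8(E_S-E_\emptyset)$, where the $E_S$ are effective Cartier divisors with no common point.

Adjoin eighth roots of these functions and normalize. Locally this is the extraction of roots of units, so it gives a finite \'etale cover, on which the roots define a morphism to projective space. Each connected component of the cover has a $\Lambda$-point, so its generic fibre is geometrically connected. One component therefore extends $\sM_g^\sharp$ and $s$, and it is Galois with group $\Phi^+$.

The rotations lift to $\Lambda$, because the parameter spaces of Lemma \ref{exist} are smooth over $\Lambda$. Indeed, for odd $p$ the map $\iota-1$ is smooth onto its image. The formula now follows from Theorem \ref{main} by specialization, as in (1).

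(3) The proof of Theorem \ref{embedding}(1) applies, with the deformation space of $C$ in place of $\sT$ and deck transformations in place of mapping classes. We list its ingredients. Lemma \ref{indec} holds over $k$, since Theorem \ref{igusa} does and the action of $\Gamma(2)/\Gamma(4,8)$ on the theta-constants is the specialization of that over $\C$. The proof of Lemma \ref{variation} is valid for theta characteristics when $p\ne2$. The results quoted from \cite{MuTh,MuP} are proved there for $p\ne2$, and the parity of a Prym characteristic can be read from a lift to $\Lambda$. So Lemma \ref{stabilizer} holds. Finally, Torelli's theorem, Noether's theorem and the description of the hyperelliptic quadratic differentials all hold when $p\ne2$ \cite{OS}.
\end{proof}

\end{document}
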